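\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{defi}[theo]{Definition}
\theoremstyle{definition}
\newtheorem{ex}[theo]{Example}
\newtheorem{rem}[theo]{Remark}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\IC}{\operatorname{IC}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\Ga}{\mathbb{G}_a}
\newcommand{\one}{\mathbf{1}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\e}{\varepsilon}
\renewcommand{\labelenumi}{{\rm (\roman{enumi})}}

\title{A Freeness Theorem for Differential Galois Groups in Several Variables}
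\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{12H05, 14F10, 14L15, 34M50}
\keywords{Differential Galois theory, free prounipotent groups, Matzat's conjecture, holonomic $\DD$-modules}

\begin{document}

\begin{abstract}
The absolute differential Galois group of a function field in one variable is a free proalgebraic group, as conjectured by Matzat. In several variables this fails. We show that the failure is confined to a quotient that is reductive up to two nilpotent steps: if $U$ is the unipotent radical of the absolute differential Galois group of a function field in any number of variables, then $[U,[U,U]]$ is a free prounipotent group. In two variables already $[U,U]$ is free. These are differential analogs of Bogomolov's freeness conjecture.
\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

Several of the central conjectures of Galois theory predict that some large Galois group is free. The best known is Shafarevich's conjecture on the commutator subgroup of the absolute Galois group of $\mathbb{Q}$. Its counterpart for linear differential equations was proposed by Matzat. The free proalgebraic groups needed to state it were constructed in \cite{Wib20}, and it is now a theorem. Throughout, $k$ is an algebraically closed field of characteristic zero.

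\begin{theo}[\cite{BHHW21}, \cite{FW}] \label{theo: Matzat}
The absolute differential Galois group of $k(x)$ is free proalgebraic on $|k|$ generators.
\end{theo}

There are versions for function fields of curves (\cite{Wib23}, \cite{FW}) and for regular singular equations (\cite{BW26}). All of them concern a single variable.

Now let $F$ be a finitely generated extension of $k$ of transcendence degree $n$, for example $F=k(x_1,\ldots,x_n)$. Its absolute differential Galois group $\Gamma_F$ is the Galois group of the family of all integrable systems
$$\partial Y/\partial x_i=A_iY\qquad (i=1,\ldots,n)$$
with coefficients in $F$. No restriction is placed on the singularities. For $n\geq 2$ the group $\Gamma_F$ cannot be free, because a closed $2$-form such as $\frac{dx_1}{x_1}\wedge\frac{dx_2}{x_2}$ yields a non-zero class in its second cohomology.

The same obstacle occurs for ordinary Galois groups of function fields. There Bogomolov (\cite{Bog95}, see also \cite{Pos05}) conjectured that it disappears after a short descent: the commutator subgroup of a Sylow subgroup should be free, however large $n$ is. Goncharov's freeness conjecture (\cite{Gon94}) makes a similar prediction for the prounipotent Galois group of mixed Tate motives.

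The purpose of this article is to prove a statement of this kind for $\Gamma_F$. Let $U$ be the unipotent radical of $\Gamma_F$, that is, the subgroup fixing the solutions of all irreducible systems. Commutator subgroups are understood to be closed.

\begin{theo}[Theorem \ref{theo: main}] \label{theo: intro main}
Let $F$ be a finitely generated extension of $k$ of transcendence degree $n\geq 1$.
\begin{enumerate}
\item The group $[U,[U,U]]$ is free prounipotent on $|k|$ generators.
\item If $n\leq 2$, the same is true for $[U,U]$.
\item The group $U$ has cohomological dimension $n$. In particular, it is free only for $n=1$.
\end{enumerate}
\end{theo}

Thus $\Gamma_F$ has a canonical free normal subgroup, whose isomorphism type depends neither on $F$ nor on $n$, and the quotient has a unipotent radical of nilpotency class at most two. By \cite[Theorem 1.4]{Wib20}, this subgroup is also the saturated prounipotent group of rank $|k|$. For $n=2$ the theorem identifies the first free term of the lower central series of $U$. For $n\geq 3$ we do not know whether $[U,U]$ is free. We are not aware of an earlier theorem of this type in more than one variable.

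The theorem has a concrete consequence. Let $B$ be the $F$-algebra generated by the solutions of all block triangular integrable systems with three completely reducible diagonal blocks. Its elements are obtained from solutions of irreducible systems by at most two successive quadratures.

\begin{theo}[Corollary \ref{cor: Poincare}]
For every integrable differential module $V$ over $F$, the de Rham complex of $V\otimes_F B$ is exact in all degrees $\geq 2$.
\end{theo}

So closed forms of degree at least two can always be integrated with the help of double quadratures, and the closed forms that involve these new functions require no further ones. For $1$-forms, in contrast, iterated integrals of every length are needed. We also obtain an analog of the surjectivity of the norm residue homomorphism.

\begin{theo}[Corollary \ref{cor: degree one}]
The cohomology algebra $H^*(U,k)$ is generated by $H^1(U,k)$.
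\end{theo}

The proofs play two notions against each other. We describe them in turn.

\subsection*{Pure classes}

A de Rham class with semisimple coefficients is \emph{pure} if it comes from the intersection cohomology of a projective model. Our control over pure classes comes from Mochizuki's proof of Kashiwara's conjecture on semisimple holonomic $\DD$-modules (\cite{Moc11}). This is the only deep result used to establish freeness.

\subsection*{Admissible modules}

Deligne observed that $M\mapsto H^0(\A^1,j_!M)$, with $j\colon\Gm\to\A^1$, is a fibre functor for perverse sheaves on $\Gm$ under convolution (\cite[Theorem 3.1]{Kat12}). We apply this functor in families and call a differential module \emph{admissible} if it is a direct summand of its value on a \emph{semisimple} $\DD$-module. Admissible modules can be very far from semisimple; in fact every differential module over $k(x_1,\ldots,x_n)$ embeds into one. Nevertheless, their cohomology is accessible through Mochizuki's theorem. The key result (Theorem \ref{theo: factorization}) says that a class of degree at least two with admissible coefficients is divisible by a pure class of degree one. Conversely, a pure class of degree one is split by an admissible module with three semisimple layers. This closes the argument.

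\medskip

The article is organized as follows. Section 2 collects the necessary background and treats pure classes. In Section 3 we introduce admissible modules and prove their closure properties, using a lemma on dilations that rests on Bernstein's functional equation. Section 4 contains the divisibility theorem and the proofs of the results stated above.

\section{Pure cohomology classes}

This section fixes our conventions and establishes the properties of pure classes that will be needed in Section 4.

\subsection{Preliminaries and notation}

A \emph{function field} is a finitely generated extension $F$ of $k$. A \emph{model} of $F$ is an irreducible quasi-projective variety with function field $F$. A \emph{differential module} over $F$ is a finite dimensional $F$-vector space $V$ with an integrable connection $V\to V\otimes\Omega^1_{F/k}$. We write $H^i(F,V)$ for its de Rham cohomology and $\one$ for the unit object.

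Differential modules form a neutral tannakian category with group $\Gamma_F$, and we identify them with the finite dimensional representations of $\Gamma_F$. Then $H^i(F,V)=H^i(\Gamma_F,V)$ for $i\leq 1$. The unipotent radical $U$ is the common kernel of the semisimple representations. Semisimplicity is preserved by tensor products, by duals, and by extension to a larger function field. If $F$ is finite over $K$, then $\Gamma_F$ is a closed subgroup of finite index in $\Gamma_K$, so both groups have the same unipotent radical.

A class $\beta\in H^1(F,S)$ corresponds to an extension $0\to S\to T_\beta\to\one\to 0$. For $\alpha\in H^{i-1}(F,S^\vee\otimes V)$ we denote by $\beta\cdot\alpha\in H^i(F,V)$ the cup product followed by contraction. Up to sign, $\alpha\mapsto\beta\cdot\alpha$ is the connecting map of $0\to V\to T_\beta^\vee\otimes V\to S^\vee\otimes V\to 0$. Hence
\begin{equation} \label{eqn: kill}
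\beta\cdot\alpha\ \text{ maps to zero in }\ H^i(F,T_\beta^\vee\otimes V).
\end{equation}

By Lubotzky and Magid (\cite[Section 2]{LM82}), a prounipotent group $J$ is free if and only if $H^2(J,k)=0$. In this case $H^i(J,V)=0$ for all $i\geq 2$ and all $V$, and every closed subgroup of $J$ is free. Their free prounipotent groups agree with those of \cite{Wib20}.

We need two standard facts about a proalgebraic group $\Gamma$. The argument for the first goes back to \cite{BHM63}.

\begin{lemma} \label{lemma: observable}
Let $\mathcal{S}$ be a class of finite dimensional representations of $\Gamma$ that contains the semisimple ones and is closed under direct sums, direct summands and tensor products. Let $J$ be the common kernel of its members. Then every finite dimensional representation of $\Gamma/J$ embeds into a member of $\mathcal{S}$ and is a quotient of a member of $\mathcal{S}$.
\end{lemma}
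\begin{proof}
The class $\mathcal{S}$ contains all characters and is closed under exterior powers. It is closed under duals because $T^\vee\simeq\bigwedge^{d-1}T\otimes(\det T)^\vee$ for $d=\dim T$. So every representation of $\Gamma/J$ is contained in a quotient $T/T'$ with $T\in\mathcal{S}$. If $r=\dim T'$, then $T/T'$ embeds into $\bigwedge^{r+1}T\otimes(\det T')^\vee\in\mathcal{S}$. The claim on quotients follows by duality.
\end{proof}

\begin{lemma} \label{lemma: Shapiro}
Let $J$ be a normal closed subgroup of $\Gamma$. Assume that for every finite dimensional representation $V$ of $\Gamma/J$, every class in $H^i(\Gamma,V)$ is killed by an embedding of $V$ into some representation of $\Gamma/J$. Then $H^i(J,k)=0$.
\end{lemma}
\begin{proof}
As $\Gamma/J$ is affine, Shapiro's lemma gives $H^i(J,k)=H^i(\Gamma,k[\Gamma/J])$. A class in this group comes from a finite dimensional subrepresentation $V$. Choose $V\subseteq V'$ as in the assumption. Since $k[\Gamma/J]$ is an injective representation of $\Gamma/J$, the inclusion $V\to k[\Gamma/J]$ factors through $V'$.
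\end{proof}

For a quasi-projective variety $Y$, let $D(Y)$ be the bounded derived category of holonomic algebraic $\DD$-modules. The objects of its heart are simply called \emph{modules on $Y$}. We use the functors $q^*,q_*,q_!,q^!$ and duality, with their usual adjunctions, base change isomorphisms and localization triangles (see e.g.\ \cite{HTT08}).

Our normalization is the topological one. A vector bundle with integrable connection $V$ (a \emph{connection} for short) on a smooth $Y$ of dimension $d$ is placed so that $V[d]$ is a module, and $\otimes$ is the $*$-pullback of $\boxtimes$ to the diagonal. Then $q^*$ and $\otimes$ are the usual operations on connections, and $H^i(Y,V)=\Hom(\one,V[i])$ is de Rham cohomology. If $Y$ is a model of $F$ and $V$ is a differential module over $F$, then $\IC_Y(V)[d]$ denotes the intermediate extension to $Y$ of $V[d]$.

\begin{theo}[{Mochizuki, \cite[Theorem 19.4.2]{Moc11}}] \label{theo: Mochizuki}
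Let $M$ be a semisimple module on $Y$.
\begin{enumerate}
\item For a projective morphism $q\colon Y\to X$, the complex $q_*M$ is a direct sum of shifts of simple modules.
\item For a regular function $h$ on $Y$, the graded pieces of the unipotent nearby cycles $\psi_hM$ with respect to the monodromy filtration are semisimple.
\end{enumerate}
\end{theo}

The reference treats proper complex varieties. The above version follows by taking intermediate extensions and by the Lefschetz principle, as semisimplicity is insensitive to extensions of the algebraically closed base field.

\subsection{Restricting intersection complexes}

For constant coefficients the following lemma is due to \cite{BBFGK95}; see also \cite{Web99}.

\begin{lemma} \label{lemma: restriction}
Let $Y$ be an irreducible projective variety, $S$ a semisimple connection on a smooth open subset $Y^\circ$, and $Z\subseteq Y$ an irreducible closed subvariety meeting $Y^\circ$. Then $S|_Z$ is semisimple over $k(Z)$, and there is a morphism $\IC_Y(S)|_Z\to\IC_Z(S|_Z)$ that is the identity at the generic point of $Z$.
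\end{lemma}
\begin{proof}
If $Z\neq Y$, there is a hypersurface section $i\colon T\to Y$ that contains $Z$ and is smooth at the generic point of $Z$. By induction on the codimension we may therefore assume that $Z$ is a component of $T$.

Put $d=\dim Y$ and $M=\IC_Y(S)[d]$. As $M$ has no submodule or quotient supported on $T$, the complex $P=i^*M[-1]$ is a module. Where $T$ has an equation $h$, it is the kernel of the nilpotent monodromy operator $\mathrm{N}$ on $\psi_hM$. Let $u\colon Z^\circ\to T$ be a small affine open neighborhood of the generic point of $Z$. On $Z^\circ$ we have $\mathrm{N}=0$ and $\psi_hM=S|_{Z^\circ}[d-1]$. So $S|_Z$ is semisimple by Theorem \ref{theo: Mochizuki} (ii).

We claim that $P\to u_*u^*P$ has image in $u_{!*}u^*P$. This is a local question. The map kills $\ker\mathrm{N}\cap\im\mathrm{N}$, because this module vanishes on $Z^\circ$. The quotient $\ker\mathrm{N}/(\ker\mathrm{N}\cap\im\mathrm{N})$ embeds into the graded piece of degree $0$ of the monodromy filtration and is thus semisimple. A semisimple submodule of $u_*u^*P$ lies in $u_{!*}u^*P$, which proves the claim. Restricting $P\to u_{!*}u^*P$ to $Z$ and shifting gives the desired morphism.
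\end{proof}

\subsection{Pure classes}

\begin{defi}
Let $S$ be a semisimple differential module over $F$. A class in $H^i(F,S)$ is \emph{pure} if it lies in the image of $H^i(Y,\IC_Y(S))$, where $Y$ is a projective model of $F$.
\end{defi}

The choice of $Y$ is irrelevant. Indeed, if $q\colon Y'\to Y$ is birational, then by Theorem \ref{theo: Mochizuki} the complex $q_*\IC_{Y'}(S)$ is the direct sum of $\IC_Y(S)$ and a complex with smaller support.

\begin{rem} \label{rem: pure}
Classes of degree $0$ are pure, since $\IC_Y(\one)=\one$ for smooth $Y$. Using the model $Y\times\PP^1$, we see that a pure class over $F$ stays pure over $F(y)$. By Lemma \ref{lemma: restriction}, specializing $(y_1,\ldots,y_r)$ to a general point of $k^r$ turns a pure class over $F(y_1,\ldots,y_r)$ into a pure class over $F$, again with semisimple coefficients.
\end{rem}

\begin{lemma} \label{lemma: Leray}
Let $L$ be a semisimple differential module over $F(t)$ in which no non-zero element is killed by $\partial_t$. Then there is a semisimple differential module $S$ over $F$ such that $p_*\IC(L)\simeq S[-1]$ for the projection $p\colon X\times\PP^1\to X$, where $X$ is a sufficiently small model of $F$. Let $\overline{X}$ be a projective compactification of $X$. Under the resulting isomorphism
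$$\varinjlim_X H^i(X\times\PP^1,\IC(L))\simeq H^{i-1}(F,S),$$
the classes that extend to $\overline{X}\times\PP^1$ correspond to the pure classes.
\end{lemma}
\begin{proof}
The elements of $L^\vee$ killed by $\partial_t$ span a differential submodule defined over $F$. It is a direct summand, so its dual embeds into $L$, and it must be zero. Hence the cohomology of $\IC(L)$ on the generic fibre of $p$ vanishes in degree $0$ and, by duality, in degree $2$. By Theorem \ref{theo: Mochizuki}, the direct image of $\IC(L)$ on $\overline{X}$ is therefore the direct sum of $\IC_{\overline{X}}(S)[-1]$, with $S$ semisimple, and a complex with smaller support.
\end{proof}

\begin{lemma} \label{lemma: pairing}
Let $W_1,\ldots,W_r,W$ be differential modules over $F(t)$ and let $X$ be a sufficiently small model of $F$. Then, on $X\times\PP^1$ as well as on $X\times\A^1$, the restriction map
$$\Hom\big(\textstyle\bigotimes_l\IC(W_l),\IC(W)[m]\big)\to H^m\big(F(t),\Hom(\bigotimes_l W_l,W)\big)$$
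is bijective for $m=0$ and injective for $m=1$.
\end{lemma}
\begin{proof}
After shrinking $X$, all singularities lie on a divisor $i\colon Z\to X\times\PP^1$ that is finite \'etale over $X$, and the complexes $i^*\IC(W_l)$ and $i^!\IC(W)[2]$ are connections on $Z$. So $\Hom(i^*\bigotimes_l\IC(W_l),i^!\IC(W)[m])=0$ for $m\leq 1$. By the localization triangle, restriction to the complement of $Z$ is bijective for $m=0$ and injective for $m=1$. The same holds for the further restriction of connections to the generic point.
\end{proof}

\section{Admissible differential modules}

Our aim in this section is to show that there are many admissible differential modules (Definition \ref{defi: admissible}).

\subsection{Deligne's functor}

Let $t$ be the coordinate on $\A^1$, let $j\colon Y\times\Gm\to Y\times\A^1$ be the inclusion and let $p\colon Y\times\A^1\to Y$ be the projection. For $M\in D(Y\times\A^1)$ we set
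$$\omega(M)=p_*j_!j^*M\in D(Y).$$
This only depends on $j^*M$, and we use the same notation for objects on $Y\times\Gm$. Equivalently, we extend $j^*M$ to $Y\times\PP^1$, by $!$ across $t=0$ and by $*$ across $t=\infty$, and push forward to $Y$.

The second description shows that $\omega$ commutes with duality, up to the substitution $t\mapsto 1/t$. Since $p$ and $j$ are affine, $\omega$ is right exact, and by duality it is exact. So it takes modules to modules. It commutes with proper direct images and smooth inverse images in $Y$, and with tensoring by complexes of connections on $Y$. For a unit $c$ on $Y$, the \emph{dilation} $M^{[c]}$ is the direct image of $M$ under $t\mapsto ct$. Clearly $\omega(M^{[c]})=\omega(M)$.

A \emph{family} over a function field $F$ is a module on $X\times\A^1$, for a smooth model $X$ of $F$, considered up to shrinking $X$. The groups $\Ext^i_F(M,N)$ of two families are the direct limits over $X$ of the groups $\Hom(M,N[i])$. For small $X$ the complex $\omega(M)[-\dim X]$ is a connection. The resulting differential module over $F$ is again denoted by $\omega(M)$. There are maps
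$$\omega\colon\Ext^i_F(M,N)\to H^i\big(F,\Hom(\omega(M),\omega(N))\big),$$
compatible with composition and with extension of $F$.

\begin{defi} \label{defi: admissible}
A differential module over $F$ is \emph{admissible} if it is a direct summand of $\omega(M)$ for some semisimple family $M$ over $F$.
\end{defi}

\begin{ex} \label{ex: semisimple}
Placing a differential module $S$ on the section $t=1$ gives a family $M$ with $\omega(M)=S$. So semisimple differential modules are admissible.
\end{ex}

\subsection{Dilations}

We will show that boundary conditions on $\omega(M)$ can be imposed by dilating $M$ and then taking the intermediate extension. The point is that both operations preserve semisimplicity.

We use the Kashiwara--Malgrange filtration (see e.g.\ \cite{MM04}). Let $Y$ be smooth and affine, put $\theta=t\partial_t$, and let $\DD_0$ be the ring generated by $\DD(Y)$, $t$ and $\theta$. Fix a set $\Sigma\ni 0$ of representatives of $k/\mathbb{Z}$. A module $P$ on $Y\times\A^1$ has a unique exhaustive decreasing filtration $(\VV^a)_{a\in\mathbb{Z}}$ by finitely generated $\DD_0$-modules such that
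\begin{itemize}
\item $t\VV^a\subseteq\VV^{a+1}$, with equality for $a\gg0$,
\item $\VV^a+\partial_t\VV^a\subseteq\VV^{a-1}$, with equality for $a\ll0$, and
\item on $\operatorname{gr}^a=\VV^a/\VV^{a+1}$, the operator $\theta$ satisfies a non-zero polynomial with roots in $a+\Sigma$.
\end{itemize}
The $\operatorname{gr}^a$ are holonomic over $\DD(Y)$. Moreover, $P=j_!j^*P$ if and only if $\partial_t\colon\operatorname{gr}^0\to\operatorname{gr}^{-1}$ is bijective.

\begin{lemma} \label{lemma: Bernstein}
Let $h$ be a regular function on a smooth variety $Y$, let $u\colon Y^\circ=\{h\neq0\}\to Y$ be the inclusion, and let $M$ be a module on $Y^\circ\times\A^1$. Then the natural map $\omega(u_*M^{[h^{-b}]})\to u_*\omega(M)$ is an isomorphism for all sufficiently large integers $b$.
\end{lemma}
\begin{proof}
We may assume that $Y$ is affine. Let $P=j_!j^*M$, with its filtration $\VV^\bullet$ on $Y^\circ\times\A^1$, and put $g=h^{-b}t$. Then $u_*P^{[h^{-b}]}$ is $P$, regarded as a module over the differential operators on $Y\times\A^1$, with $g$ as the coordinate on $\A^1$. For this coordinate the role of $\DD_0$ is played by the ring $R_b$ generated by $\mathcal{O}(Y)$, $g$, $\theta=t\partial_t=g\partial_g$ and the operators
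$$\delta_b=\delta+b\,\tfrac{\delta(h)}{h}\,\theta .$$
Here $\delta$ runs through the vector fields on $Y$, extended by $\delta(t)=0$.

It suffices to show that for large $b$ all $\VV^a$ are finitely generated over $R_b$. For then $\VV^\bullet$ is also the Kashiwara--Malgrange filtration of $u_*P^{[h^{-b}]}$, and $\partial_g=h^b\partial_t$ maps $\operatorname{gr}^0$ bijectively to $\operatorname{gr}^{-1}$. So $u_*P^{[h^{-b}]}=j_!j^*u_*M^{[h^{-b}]}$, and the lemma follows by applying $p_*$. By the first two properties of the filtration, only finitely many $a$ have to be considered. We may therefore fix $N=\VV^a$.

Let $m_1,\ldots,m_r$ generate $N$ over the ring generated by $\DD(Y^\circ)$, $t$ and $\theta$. For $s\in\mathbb{Z}$ put $N_s=\sum_i R_bh^sm_i$, so that $N_{s+1}\subseteq N_s$. We have $t\in R_b$ and $h^s\delta\in R_bh^{s-1}$. Consequently, for every $m'\in N$ there is an integer $\nu$, independent of $b\geq0$ and $s$, with $h^sm'\in N_{s-\nu}$. In particular $N=\bigcup_sN_s$. Since $h^stm'=gh^{s+b}m'$, it also follows that
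\begin{equation} \label{eqn: gain}
\text{for fixed $m''\in tN$ and large $b$, we have $h^sm''\in N_{s+1}$ for all $s\in\mathbb{Z}$.}
\end{equation}

Let $m$ be one of the $m_i$. The quotient $N/tN$ is holonomic over $\DD(Y^\circ)$ and is killed by $e(\theta)$ for a non-zero polynomial $e$. By (\ref{eqn: gain}), $e(\theta)h^sm\in N_{s+1}$ for large $b$.

Bernstein's theorem, applied to $N/tN$, provides a non-zero $c\in k[s]$ and $Q\in\DD(Y)[s]$ with
$$c(s)m-\widetilde{Q}(s)hm=\sum_l s^lm''_l,\qquad m''_l\in tN.$$
Here $\widetilde{Q}(s)=h^{-s}Q(s)h^s$ arises from $Q(s)$ by replacing each $\delta$ with $\delta+s\delta(h)/h$. This is an identity of polynomials in $s$, and $\theta$ commutes with $\DD(Y^\circ)$. We may therefore substitute $s+b\theta$ for $s$. As
$$\delta+(s+b\theta)\tfrac{\delta(h)}{h}=h^{-s}\delta_bh^s,$$
we have $\widetilde{Q}(s+b\theta)\in h^{-s}R_bh^s$ for $s\in\mathbb{Z}$. Multiplying the identity by $h^s$ and using (\ref{eqn: gain}), we find $c(s+b\theta)h^sm\in N_{s+1}$ for large $b$.

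For $s\ll0$ the polynomials $c(s+b\theta)$ and $e(\theta)$ in $\theta$ are coprime, so $h^sm\in N_{s+1}$. Thus $N_s=N_{s+1}$ for all $s\ll0$, and $N$ is finitely generated over $R_b$.
\end{proof}

Let $Y$ be smooth, let $f\colon Y\to\PP^1$ be a non-constant morphism and put $Y^\circ=f^{-1}(\Gm)$. For $P\in D(Y^\circ)$ let $P^f\in D(Y)$ be its extension by $!$ across $f=0$ and by $*$ across $f=\infty$. If $P$ is a module, so is $P^f$.

\begin{prop} \label{prop: dilation}
Let $M$ be a module on $Y^\circ\times\A^1$, and let $M_b$ be the intermediate extension of $M^{[f^b]}$ to $Y\times\A^1$. For all sufficiently large $b$ there are morphisms
$$\omega(M)^f\to\omega(M_b)\to\omega(M)^f$$
that are the identity over $Y^\circ$ and whose composition is the identity.
\end{prop}
\begin{proof}
An endomorphism of $\omega(M)^f$ is determined by its restriction to $Y^\circ$, so the last assertion is automatic. The open sets $f\neq0$ and $f\neq\infty$ cover $Y$ and intersect in $Y^\circ$. As morphisms of modules can be glued, we may treat them separately. Duality, together with $t\mapsto1/t$, interchanges the two cases.

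We may thus assume that $h=1/f$ is regular. Then $\omega(M)^f=u_*\omega(M)$ for $u\colon Y^\circ\to Y$, and the second morphism is given by adjunction. The first is the composition
$$u_*\omega(M)\simeq\omega(u_*M^{[f^{b-1}]})\xrightarrow{\ \gamma\ }\omega(u_!M^{[f^b]})\to\omega(M_b).$$
The isomorphism comes from Lemma \ref{lemma: Bernstein} and the last arrow from $u_!\to u_{!*}$. It remains to construct $\gamma$.

Let $Z\subseteq Y\times\PP^1\times\PP^1$ be the hypersurface $g_1=hg_2$, with projections $\pi_1,\pi_2\colon Z\to Y\times\PP^1$. Put $Z_0=\{g_1=0\}$ and $Z_\infty=\{g_2=\infty\}$. Via $g_1=f^{b-1}t$ and $g_2=f^bt$, the complement of $Z_0\cup Z_\infty$ is $Y^\circ\times\Gm$. Extend $j^*M$ first by $*$ across $Z_\infty$ and then by $!$ across $Z_0$, and call the result $G_1$. Performing the two extensions in the opposite order gives $G_2$. Both agree away from $Z_\infty$, so adjunction yields $G_1\to G_2$.

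The proper map $\pi_1$ identifies $Z\smallsetminus Z_0$ with $Y\times(\PP^1\smallsetminus\{0\})$, and there $Z_\infty=\{h=0\}\cup\{g_1=\infty\}$. So the direct image of $G_1$ on $Y$ is $\omega(u_*M^{[f^{b-1}]})$. Similarly, $\pi_2$ identifies $Z\smallsetminus Z_\infty$ with $Y\times\A^1$, and there $Z_0=\{h=0\}\cup\{g_2=0\}$. So the direct image of $G_2$ is $\omega(u_!M^{[f^b]})$. We let $\gamma$ be the direct image of $G_1\to G_2$.
\end{proof}

\begin{cor} \label{cor: integrate}
Assume that $Y=X\times\PP^1$ for a smooth model $X$ of $F$, and let $q\colon Y\to X$ be the projection. If $M$ is a semisimple module on $Y^\circ\times\A^1$, then the cohomology modules of $q_*(\omega(M)^f)$ define admissible differential modules over $F$.
\end{cor}
\begin{proof}
This complex is a direct summand of $q_*\omega(M_b)=\omega(q_*M_b)$. The module $M_b$ is semisimple, so the claim follows from Theorem \ref{theo: Mochizuki} and the exactness of $\omega$.
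\end{proof}

\subsection{Closure properties}

The next statement reflects, in our setting, Deligne's theorem that $\omega$ is a tensor functor.

\begin{prop} \label{prop: tensor}
Direct sums, direct summands and tensor products of admissible differential modules are admissible.
\end{prop}
\begin{proof}
Only tensor products require an argument. Let $M_1$ and $M_2$ be simple families over $F$, with coordinates $y$ and $t$ respectively, and put $V_i=\omega(M_i)$. For a small model $X$, let $M$ be their external product relative to $X$, a module on $X\times\A^1_y\times\A^1_t$.

Over the generic point of $X$ we have $M=M_1\otimes_FM_2$, and tensoring over $F$ with one factor is exact and commutes with the $!$- and $*$-direct images in the other variable. Each $M_i$ is the intermediate extension of a simple connection on an open subset of its support. So, after shrinking $X$, the module $M$ is the intermediate extension of a tensor product of semisimple connections, hence semisimple. For the same reason $\omega(M)=M_1\otimes q^*V_2$. Taking $f=y$, we obtain $q_*(\omega(M)^f)=\omega(M_1)\otimes V_2$, and Corollary \ref{cor: integrate} applies.
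\end{proof}

From now on $K=k(x_1,\ldots,x_n)$. We will repeatedly use the following \emph{contraction}. Let $X=\{\Delta\neq0\}\subseteq\A^n$ for a non-zero polynomial $\Delta$, choose $o\in X(k)$, and put
\begin{equation} \label{eqn: contraction}
\mu(x,y)=o+y(x-o),\qquad C=\{(x,y)\in X\times\A^1\mid\mu(x,y)\in X\}.
\end{equation}
The morphism $\mu\colon C\to X$ is constant on $y=0$, is the identity on $y=1$, and is smooth where $y\neq0$. It defines an embedding $\mu^*\colon K\to K(y)$ with $K(y)=\mu^*(K)(y)$.

Killing extension classes by relative cohomology, as in the next proof, is a familiar device; compare Beilinson's construction in \cite[Section 3]{DG05} and \cite{Nor02}.

\begin{prop} \label{prop: degree one}
Let $V$ be a differential module over $K$ and let $\beta\in H^1(K,V)$.
\begin{enumerate}
\item If $V$ is admissible, then $\beta$ is killed by an embedding of $V$ into an admissible differential module $A$.
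\item If $V$ is semisimple and $\beta$ is pure, then $A$ can be chosen so that $[U,[U,U]]$ acts trivially on it.
\end{enumerate}
\end{prop}
\begin{proof}
(i) We may assume $V=\omega(M)$ with $M$ semisimple. Choose $X$ as in (\ref{eqn: contraction}) such that $M$, the connection $V$ and $\beta$ are defined over $X$. For $m>\deg\Delta$, the function $f=y^m(y-1)/\Delta(\mu(x,y))$ is a morphism $X\times\PP^1\to\PP^1$ with $f^{-1}(\A^1)=C$ and $f^{-1}(0)=X\times\{0,1\}$. Write $C_K$ for the generic fibre of $C\to X$. Applying Corollary \ref{cor: integrate} to the pullback of $M$ along $\mu$ shows that the relative cohomology
$$A=H^1(C_K,\{0,1\};\mu^*V),$$
with its Gauss--Manin connection, is admissible. Restriction to $y=1$ gives a triangle
$$R\Gamma(C_K,\{0,1\};\mu^*V)\to R\Gamma(C_K,\{0\};\mu^*V)\to V\to$$
over a small model of $K$. The first two terms are concentrated in degree $1$, because $C_K$ is affine and a horizontal section vanishing at a point is zero. So the connecting morphism is an embedding $V\to A$.

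The class $\mu^*\beta$ vanishes on $y=0$ and therefore lifts to a class with coefficients in the middle term. The image of this lift in $H^1(K,V)$ is $\beta$. Hence $\beta$ maps to zero in $H^1(K,A)$.

(ii) Shrink the first factor $X$ so that the section $y=-1$ also lies in $C$. Let $I=\IC(\mu^*V)$ on $X\times\PP^1$, and put
$$A=H^1(\PP^1_K\smallsetminus\{-1\},\{0,1\};I).$$
For the finite map $f=y(y-1)/(y+1)^2$ we have $A=\omega(f_*I[n+1])$. So $A$ is admissible by Theorem \ref{theo: Mochizuki}. The class $\mu^*\beta$ is pure by Remark \ref{rem: pure}, so it comes from $H^1(X\times\PP^1,I)$. The argument of (i) now shows that $V\to A$ is an embedding that kills $\beta$.

Let $V_c$ be the restriction of $\mu^*V$ to $y=c$. There are exact sequences
\begin{gather*}
V_0\oplus V_1\to A\to H^1(\PP^1_K\smallsetminus\{-1\};I),\\
H^1(\PP^1_K;I)\to H^1(\PP^1_K\smallsetminus\{-1\};I)\to V_{-1}.
\end{gather*}
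Here $V_0$ is trivial, $V_{\pm1}$ are pullbacks of $V$ under automorphisms of $K$, and $H^1(\PP^1_K;I)$ is semisimple by Theorem \ref{theo: Mochizuki}. So $A$ has a filtration with three graded pieces on which $U$ acts trivially. It follows that $[U,[U,U]]$ acts trivially on $A$.
\end{proof}

\begin{cor} \label{cor: enough}
Every differential module over $K$ embeds into an admissible one and is a quotient of an admissible one.
\end{cor}
\begin{proof}
By Example \ref{ex: semisimple} and Proposition \ref{prop: tensor}, Lemma \ref{lemma: observable} applies to the class of admissible modules. Let $J\subseteq U$ be its common kernel. Every representation of $\Gamma_K/J$ embeds into an admissible one. So Proposition \ref{prop: degree one} (i) and Lemma \ref{lemma: Shapiro} give $H^1(J,k)=0$. As $J$ is prounipotent, $J=1$.
\end{proof}

\section{Free subgroups}

We now turn to classes of degree at least two. We will write such a class in terms of two consecutive extensions of semisimple families, and then show that the product of these two extensions is divisible by a pure class.

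\subsection{Moving families}

A family $M$ over $F$ has an underlying holonomic module over the Weyl algebra $F[t]\langle\partial_t\rangle$. The composition factors of this module over the algebraic closure $\overline{F}$ are the \emph{constituents} of $M$. A constituent is \emph{negligible} if it is supported at $t=0$ or is the intermediate extension of $t^a$ for some $a\in\overline{F}$. We call $M$ \emph{reduced} if it has no negligible constituent.

\begin{lemma} \label{lemma: reduced}
Every semisimple family is the direct sum of a reduced family and a family $M_0$ with $\omega(M_0)=0$.
\end{lemma}
\begin{proof}
Let $M$ be simple. The derivations $\delta$ of $F/k$ act on the underlying Weyl algebra module and commute with $t$ and $\partial_t$. For a Weyl algebra submodule $P$, each $\delta$ induces a surjection $P\to(P+\delta P)/P$ of Weyl algebra modules. Starting from a simple $P$ and iterating, we exhaust $M$. So all composition factors over $F$ are isomorphic, and the constituents are conjugate over $F$.

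If one constituent is negligible, then all of them are. In that case $\omega(M)=0$, since $j_!t^a$ has no de Rham cohomology on $\A^1$.
\end{proof}

\begin{defi}
A family over $F(y)$ is \emph{moving} (relative to $F$) if none of its constituents is defined over $\overline{F}$.
\end{defi}

\begin{lemma} \label{lemma: moving}
Let $P$ be a reduced family over $F(y)$ and let $f\in F(y)\smallsetminus F$. For all sufficiently large $b$, the family $P^{[f^b]}$ is moving, and it stays moving when $F$ is extended to $F(z)$.
\end{lemma}
\begin{proof}
A constituent that is not negligible has a singular point in $\Gm$, or an irregular singularity at $0$ or $\infty$. Let $\sigma\neq0$ be such a singular point, or the leading coefficient of a non-zero exponential factor. Dilation by $f^b$ replaces $\sigma$ with $\sigma f^{rb}$, for some non-zero rational number $r$. This element is algebraic over $F$ for at most one $b$. If it is not algebraic over $F$, it is not algebraic over $F(z)$ either. But the singular points and exponential factors of a module defined over an algebraically closed field are defined over that field.
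\end{proof}

Let $N$ be a moving semisimple family over $F(y)$. For a small model $X$ of $F$, let $\overline{N}$ be its intermediate extension to $X\times\PP^1_y\times\A^1$, and let $q$ be the projection to $X\times\A^1$.

The complex $q_*\overline{N}$ can only have cohomology in degrees $-1$, $0$ and $1$. If its cohomology $P$ in degree $-1$ were non-zero, adjunction would give a non-zero morphism $q^*P[1]\to\overline{N}$, and $N$ would not be moving. By duality there is no cohomology in degree $1$ either. So $q_*\overline{N}$ is a family over $F$, and it is semisimple by Theorem \ref{theo: Mochizuki}.

\begin{defi}
For a direct summand $M'$ of $q_*\overline{N}$, the \emph{tautological class} $\e\in\Ext^1_{F(y)}(M',N)$ is the class of the adjunction morphism $q^*M'\to\overline{N}$.
\end{defi}

Here and below, extension of scalars is omitted from the notation. The construction commutes with extending $F$ to $F(z)$ and with dilation by elements of $F^\times$.

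\subsection{Lowering the degree}

\begin{prop} \label{prop: lower}
Let $M$ be a reduced semisimple family over $K$ and let $\xi\in H^i(K,\omega(M))$ with $i\geq1$. Then there exist
\begin{itemize}
\item a contraction $\mu$ as in {\rm(\ref{eqn: contraction})},
\item a dilation $N$ of $\mu^*M$ that is moving and stays so when $K$ is extended to $K(z)$,
\item a reduced direct summand $M'$ of $q_*\overline{N}$, with tautological class $\e$, and
\item a class $\xi'\in H^{i-1}(K,\omega(M'))$,
\end{itemize}
such that $\mu^*\xi=\omega(\e)\,\xi'$ in $H^i(K(y),\omega(N))$.
\end{prop}
\begin{proof}
Choose $X$ as in (\ref{eqn: contraction}) such that $M$ and $\xi$ are defined over $X$, such that the supports of the simple summands of $M$ dominate $X$, and such that $V=\omega(M)$ is a connection on $X$. For $m>\deg\Delta$, the function $f=y^m/\Delta(\mu(x,y))$ is a morphism $Y=X\times\PP^1\to\PP^1$ with $f^{-1}(\A^1)=C$ and $f^{-1}(0)=X\times\{0\}$.

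Since $i\geq1$ and $\mu$ is constant on $X\times\{0\}$, the class $\mu^*\xi$ lifts to
$$H^i(C,X\times\{0\};\mu^*V)=H^i(Y,(\mu^*V)^f).$$
Let $N=(\mu^*M)^{[f^b]}$, with $b$ large enough for Lemma \ref{lemma: moving} and Proposition \ref{prop: dilation}. The proposition gives a morphism $(\mu^*V)^f[n+1]\to\omega(\overline{N})$ that is generically the identity. The image of our lift is an element of
$$H^{i-n-1}(Y,\omega(\overline{N}))=H^{i-1-n}(X,\omega(q_*\overline{N})).$$
Read on the right hand side, it defines a class $\xi'\in H^{i-1}(K,\omega(q_*\overline{N}))$. By adjunction, the element on the left hand side is the composition of $q^*\xi'$ with $\omega(q^*q_*\overline{N})\to\omega(\overline{N})$. At the generic point of $Y$ this says $\mu^*\xi=\omega(\e)\xi'$. Finally, Lemma \ref{lemma: reduced} allows us to replace $q_*\overline{N}$ with a reduced direct summand $M'$.
\end{proof}

\subsection{Products of tautological classes}

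\begin{prop} \label{prop: product}
Let $E=F(z,y)$. Let $N$ be a semisimple family over $E$ that is moving relative to $F(z)$. Let $N'$ be a direct summand of $q_*\overline{N}$ that is moving relative to $F$, and let $M''$ be a direct summand of $q_*\overline{N'}$. Denote the tautological classes by $\e\in\Ext^1_E(N',N)$ and $\e'\in\Ext^1_{F(z)}(M'',N')$.

Then there are a semisimple differential module $S$ over $E$, a pure class $\beta\in H^1(E,S)$ and $\kappa\in\Ext^1_E(S\otimes M'',N)$ such that
$$\e\circ\e'=\kappa\circ(\beta\otimes\id)\quad\text{in }\Ext^2_E(M'',N).$$
\end{prop}
\begin{proof}
\emph{Step 1: Removing constituents with finite support.} Let $\Psi$ be the functor that tensors with $e^{t^r}$ and then applies the Fourier transform in $t$. It is the twist by an automorphism of the Weyl algebra $k[t]\langle\partial_t\rangle$. So it is an exact autoequivalence, and it commutes with $q^*$, $q_*$, intermediate extensions in the base and tensoring by complexes of connections on the base. Neither the hypotheses nor the conclusion change when $\Psi$ is applied to all three families. (The functor $\omega$ does not occur in the statement.)

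The simple modules whose transform has finite support are the $e^{ct-t^r}$. For large $r$, none of them is a constituent of our families. We may thus assume that, up to shift,
$$N=\IC(W),\qquad N'=\IC(W'),\qquad M''=\IC(W'')$$
for semisimple differential modules $W$, $W'$, $W''$ over $E(t)$, $F(z,t)$, $F(t)$ respectively. Put
$$L=\Hom(W',W),\qquad L'=\Hom(W'',W'),\qquad L''=\Hom(W'',W).$$

\emph{Step 2: The tautological classes are pure.} At the generic point, $\e$ defines a class $\eta\in H^1(E(t),L)$. The elements of $W$ killed by $\partial_y$ span a submodule defined over $F(z,t)$, which is zero because $N$ is moving. As $W'$ is defined over $F(z,t)$, no non-zero element of $L$ is killed by $\partial_y$. So Lemma \ref{lemma: Leray} applies to $L$, with base field $F(z,t)$ and variable $y$.

Let $T$ be a small model of $F(z,t)$. On $T\times\PP^1_y$ the adjunction morphism is a morphism $q^*W'\to\IC(W)[1]$, that is, an element of $H^1(T\times\PP^1,\IC(L))$. Under Lemma \ref{lemma: Leray} it corresponds to a class of degree $0$, and such classes are pure. Hence it extends to $\overline{T}\times\PP^1$, and $\eta$ is pure. In the same way, the class $\eta'$ defined by $\e'$ is pure over $F(z,t)$, and hence over $E(t)$.

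\emph{Step 3: Their product is pure.} Let $\overline{X}$ be a projective model of $E$ and put $Y=\overline{X}\times\PP^1_t$. Choose lifts $\eta\in H^1(Y,\IC(L))$ and $\eta'\in H^1(Y,\IC(L'))$. We apply Lemma \ref{lemma: restriction} to $L\boxtimes L'$ and the diagonal of $Y\times Y$, and compose with the morphism induced by $L\otimes L'\to L''$. This gives a morphism
$$\IC(L)\otimes\IC(L')\to\IC(L'')$$
that is generically the composition of homomorphisms. Let $\zeta\in H^2(Y,\IC(L''))$ be the image of $\eta\otimes\eta'$.

Now restrict to $X\times\PP^1$ for a small open $X\subseteq\overline{X}$. By Lemma \ref{lemma: pairing} with $m=0$, the evaluation maps extend uniquely to pairings
$$\IC(L)\otimes\IC(W')\to\IC(W),\quad \IC(L')\otimes\IC(W'')\to\IC(W'),\quad \IC(L'')\otimes\IC(W'')\to\IC(W),$$
and the two resulting morphisms $\IC(L)\otimes\IC(L')\otimes\IC(W'')\to\IC(W)$ coincide. By the same lemma with $m=1$, the classes $\e$ and $\e'$ are given on $X\times\A^1$ by pairing with $\eta$ and $\eta'$. So, up to sign, $\e\circ\e'$ is given by pairing with $\zeta$.

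\emph{Step 4: Splitting off a class from the base.} A non-zero element of $L''$ killed by $\partial_t$ would produce a common constituent of $M''$ and $N$. This is impossible because $N$ is moving. So Lemma \ref{lemma: Leray} applies to $L''$, this time with base field $E$ and variable $t$. It gives $p_*\IC(L'')=S[-1]$ with $S$ semisimple. Since $\zeta$ is defined on all of $Y$, it corresponds to a pure class $\beta\in H^1(E,S)$. By adjunction, the restriction of $\zeta$ to $X\times\PP^1$ is the composition
$$\one\xrightarrow{\ p^*\beta\ }p^*S[1]\to\IC(L'')[2].$$
Pairing the second arrow with $\IC(W'')$ yields, up to sign, the required class $\kappa$.
\end{proof}

Combining the last two propositions gives the divisibility theorem announced in the introduction.

\begin{theo} \label{theo: factorization}
Let $V$ be a differential module over $K=k(x_1,\ldots,x_n)$ and let $\xi\in H^i(K,V)$ with $i\geq2$. Assume that $V$ is admissible or that $i=n$. Then $\xi=\beta\cdot\alpha$ for a semisimple differential module $S$, a pure class $\beta\in H^1(K,S)$ and a class $\alpha\in H^{i-1}(K,S^\vee\otimes V)$.
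\end{theo}
\begin{proof}
The functor $H^n(K,-)$ is right exact, and $V$ is a quotient of an admissible module by Corollary \ref{cor: enough}. So the second case follows from the first. By Lemma \ref{lemma: reduced} we may assume $V=\omega(M)$ for a reduced semisimple family $M$.

Proposition \ref{prop: lower} yields $\mu_1$, $N_1$, $M'$, $\e_1$ and $\xi'$ with
\begin{equation} \label{eqn: first}
\mu_1^*\xi=\omega(\e_1)\,\xi'\quad\text{over }K(y).
\end{equation}
As $i-1\geq1$, we can apply it again, to $M'$ and $\xi'$, with a new variable $z$. This yields $\mu_2$, a dilation $N'=(\mu_2^*M')^{[c]}$ with $c\in K(z)^\times$, and $M''$, $\e'$, $\xi''$ with $\mu_2^*\xi'=\omega(\e')\xi''$ over $K(z)$.

Pull back $N_1$, $\e_1$ and (\ref{eqn: first}) along $\mu_2^*\colon K\to K(z)$, keeping $y$ fixed, and dilate by $c$. Since $K(z)=\mu_2^*(K)(z)$, this turns $N_1$ into a semisimple family $N$ over $E=K(z,y)$ that is moving relative to $K(z)$. It turns $M'$ into $N'$, and $\e_1$ into the tautological class $\e\in\Ext^1_E(N',N)$. For $\mu(x,z,y)=\mu_1(\mu_2(x,z),y)$ we obtain
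$$\mu^*\xi=\omega(\e\circ\e')\,\xi''\quad\text{in }H^i(E,\mu^*V).$$
By Proposition \ref{prop: product} we have $\e\circ\e'=\kappa\circ(\beta\otimes\id)$ with $\beta$ pure. Hence $\mu^*\xi=\beta\cdot\alpha$ over $E$, where $\alpha=\pm\omega(\kappa)\xi''$.

This identity holds on a dense open subset of $\A^n\times\A^2$. Specialize $(z,y)$ to a general point of $k^2$. By Remark \ref{rem: pure}, the class $\beta$ becomes a pure class over $K$ with semisimple coefficients, while $\mu$ becomes an automorphism of $\A^n$. Pulling back along its inverse completes the proof.
\end{proof}

\subsection{Proofs of the main results}

\begin{cor} \label{cor: comparison}
For every function field $F$ and every differential module $V$ over $F$, we have $H^i(\Gamma_F,V)=H^i(F,V)$ for all $i$.
\end{cor}
\begin{proof}
Write $F$ as a finite extension of $K$. Restriction of scalars corresponds to induction and does not change de Rham cohomology. So by Shapiro's lemma we may assume $F=K$.

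Both sides are $\delta$-functors that agree in degree $0$, so it suffices to kill every de Rham class of positive degree by an embedding of $V$. In degree one this is clear. In higher degrees we may assume that $V$ is admissible (Corollary \ref{cor: enough}), and then Theorem \ref{theo: factorization} and (\ref{eqn: kill}) apply.
\end{proof}

\begin{theo} \label{theo: main}
Let $F$ be a function field of transcendence degree $n\geq1$ and let $U$ be the unipotent radical of $\Gamma_F$.
\begin{enumerate}
\item The group $[U,[U,U]]$ is free prounipotent on $|k|$ generators.
\item If $n\leq2$, then $[U,U]$ is free prounipotent on $|k|$ generators.
\item The cohomological dimension of $U$ is $n$.
\end{enumerate}
\end{theo}
\begin{proof}
The group $U$ does not change under finite extensions, so we may assume $F=K$. Put $\Gamma=\Gamma_K$. We first prove freeness and count generators at the end.

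(i) Let $\mathcal{S}$ be the class of admissible modules on which $[U,[U,U]]$ acts trivially, and let $J$ be its common kernel. Then $[U,[U,U]]\subseteq J\subseteq U$, and Lemma \ref{lemma: observable} applies to $\mathcal{S}$. We verify the assumption of Lemma \ref{lemma: Shapiro} for $i=2$.

Let $V$ be a representation of $\Gamma/J$ and let $\xi\in H^2(\Gamma,V)$. After embedding $V$ into a member of $\mathcal{S}$, we may assume that $V$ is admissible. By Theorem \ref{theo: factorization} we have $\xi=\beta\cdot\alpha$ with $\beta\in H^1(K,S)$ pure. By Proposition \ref{prop: degree one} (ii), some embedding $S\to A$ with $A\in\mathcal{S}$ kills $\beta$, and so extends to $T_\beta$. Thus $T_\beta$ embeds into $A\oplus\one$ and is a representation of $\Gamma/J$. The same then holds for $T_\beta^\vee\otimes V$, and the embedding $V\to T_\beta^\vee\otimes V$ kills $\xi$ by (\ref{eqn: kill}).

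We conclude that $H^2(J,k)=0$. So $J$ is free, and so is its closed subgroup $[U,[U,U]]$.

(ii) Let $V$ be a representation of $\Gamma/[U,U]$ and let $\xi\in H^2(\Gamma,V)$. If $n=1$, then $\xi=0$. If $n=2$, then $\xi=\beta\cdot\alpha$ by the case $i=n$ of Theorem \ref{theo: factorization}. As $T_\beta$ is an extension of semisimple modules, $[U,U]$ acts trivially on it. So $H^2([U,U],k)=0$ by (\ref{eqn: kill}) and Lemma \ref{lemma: Shapiro}.

(iii) The group $H^i(U,k)=H^i(\Gamma,k[\Gamma/U])$ vanishes for $i>n$ by Corollary \ref{cor: comparison}. For $i=n$ it has $H^n(K,\one)$ as a direct summand. The class of $\frac{dx_1}{x_1}\wedge\cdots\wedge\frac{dx_n}{x_n}$ in this summand is non-zero, as its iterated residue is $1$.

Finally, let $G$ be the free group in (i) or (ii). Its number of free generators is $\dim_k\Hom(G,\Ga)$. There are at most $|k|$ isomorphism classes of differential modules over $K$, so this number is at most $\dim_kk[\Gamma]\leq|k|$.

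On the other hand, $\Gamma$ maps onto $\Gamma_{k(x_1)}$, and hence, for instance by Theorem \ref{theo: Matzat}, onto the free prounipotent group $\Phi$ on $|k|$ generators. Since $\Gamma/U$ has no non-trivial unipotent quotient, $U$ maps onto $\Phi$. So $G$ maps onto $[\Phi,[\Phi,\Phi]]$, respectively $[\Phi,\Phi]$. These groups admit $|k|$ linearly independent morphisms to $\Ga$, as one sees from the terms of degree three and two of the free Lie algebra.
\end{proof}

The common kernel of the representations that have a filtration with three semisimple graded pieces is $[U,[U,U]]$. So the algebra $B$ from the introduction is the union of differential modules that corresponds to the representation $k[\Gamma_F/[U,[U,U]]]$.

\begin{cor} \label{cor: Poincare}
For every differential module $V$ over $F$ we have $H^i(F,V\otimes_FB)=0$ for all $i\geq2$.
\end{cor}
\begin{proof}
By Corollary \ref{cor: comparison} and Shapiro's lemma this group is $H^i([U,[U,U]],V)$, which vanishes by Theorem \ref{theo: main}.
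\end{proof}

For $n=2$ the same proof applies with $[U,U]$ in place of $[U,[U,U]]$. In that case single quadratures suffice.

\begin{cor} \label{cor: degree one}
The algebra $H^*(U,k)$ is generated in degree one.
\end{cor}
\begin{proof}
We may assume $F=K$. Then the algebra is $H^*(K,k[\Gamma_K/U])$. A class of degree $i\geq2$ comes from a finite dimensional subrepresentation $V$, which is semisimple and hence admissible. So it is of the form $\beta\cdot\alpha$, where $\beta$ and $\alpha$ have semisimple coefficients $S_1$ and $S_2$.

Morphisms to the regular representation correspond to linear forms. Therefore every morphism $S_1\otimes S_2\to k[\Gamma_K/U]$ is a sum of products of morphisms $S_1\to k[\Gamma_K/U]$ and $S_2\to k[\Gamma_K/U]$. It follows that our class lies in $H^1(U,k)\cdot H^{i-1}(U,k)$, and we conclude by induction.
\end{proof}

\begin{rem}
The second commutator in Theorem \ref{theo: main} (i) is needed only because of the layer $V_{-1}$ in Proposition \ref{prop: degree one} (ii). If Theorem \ref{theo: factorization} were true in degree two for arbitrary $V$, the proof of Theorem \ref{theo: main} (ii) would show that $[U,U]$ is free for every $n$.
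\end{rem}

\begin{thebibliography}{BBFGK95}

\bibitem[BBFGK95]{BBFGK95} G.~Barthel, J.-P.~Brasselet, K.-H.~Fieseler, O.~Gabber and L.~Kaup, \emph{Rel\`evement de cycles alg\'ebriques et homomorphismes associ\'es en homologie d'intersection}, Ann. of Math. \textbf{141} (1995).

\bibitem[BHHW21]{BHHW21} A.~Bachmayr, D.~Harbater, J.~Hartmann and M.~Wibmer, \emph{The differential Galois group of the rational function field}, Adv. Math. \textbf{381} (2021).

\bibitem[BHM63]{BHM63} A.~Bia{\l}ynicki-Birula, G.~Hochschild and G.~D.~Mostow, \emph{Extensions of representations of algebraic linear groups}, Amer. J. Math. \textbf{85} (1963).

\bibitem[Bog95]{Bog95} F.~Bogomolov, \emph{On the structure of Galois groups of the fields of rational functions}, Proc. Sympos. Pure Math. \textbf{58}, Part 2, Amer. Math. Soc., 1995.

\bibitem[BW26]{BW26} J.~Bell and M.~Wibmer, \emph{A Gasch\"utz Lemma for linear algebraic groups with applications to the Riemann--Hilbert correspondence}, arXiv:2610.38919.

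\bibitem[DG05]{DG05} P.~Deligne and A.~B.~Goncharov, \emph{Groupes fondamentaux motiviques de Tate mixte}, Ann. Sci. \'Ecole Norm. Sup. \textbf{38} (2005).

\bibitem[FW]{FW} R.~Feng and M.~Wibmer, \emph{Differential Galois groups, specializations and Matzat's conjecture}, Mem. Amer. Math. Soc., arXiv:2209.01581.

\bibitem[Gon94]{Gon94} A.~B.~Goncharov, \emph{Polylogarithms and motivic Galois groups}, Proc. Sympos. Pure Math. \textbf{55}, Part 2, Amer. Math. Soc., 1994.

\bibitem[HTT08]{HTT08} R.~Hotta, K.~Takeuchi and T.~Tanisaki, \emph{$D$-modules, perverse sheaves, and representation theory}, Progr. Math. \textbf{236}, Birkh\"auser, 2008.

\bibitem[Kat12]{Kat12} N.~M.~Katz, \emph{Convolution and equidistribution}, Ann. of Math. Stud. \textbf{180}, Princeton Univ. Press, 2012.

\bibitem[LM82]{LM82} A.~Lubotzky and A.~R.~Magid, \emph{Cohomology of unipotent and prounipotent groups}, J. Algebra \textbf{74} (1982).

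\bibitem[MM04]{MM04} Ph.~Maisonobe and Z.~Mebkhout, \emph{Le th\'eor\`eme de comparaison pour les cycles \'evanescents}, S\'emin. Congr. \textbf{8}, Soc. Math. France, 2004.

\bibitem[Moc11]{Moc11} T.~Mochizuki, \emph{Wild harmonic bundles and wild pure twistor $D$-modules}, Ast\'erisque \textbf{340} (2011).

\bibitem[Nor02]{Nor02} M.~V.~Nori, \emph{Constructible sheaves}, in: Algebra, arithmetic and geometry (Mumbai, 2000), Tata Inst. Fund. Res., 2002.

\bibitem[Pos05]{Pos05} L.~Positselski, \emph{Koszul property and Bogomolov's conjecture}, Int. Math. Res. Not. (2005), no.~31.

\bibitem[Web99]{Web99} A.~Weber, \emph{A morphism of intersection homology induced by an algebraic map}, Proc. Amer. Math. Soc. \textbf{127} (1999).

\bibitem[Wib20]{Wib20} M.~Wibmer, \emph{Free proalgebraic groups}, \'Epijournal G\'eom. Alg\'ebrique \textbf{4} (2020), Art.~1.

\bibitem[Wib23]{Wib23} M.~Wibmer, \emph{Subgroups of free proalgebraic groups and Matzat's conjecture for function fields}, Israel J. Math. \textbf{253} (2023).

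\end{thebibliography}

\end{document}
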